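\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bp}{\mathbf p}
\newcommand{\bc}{\mathbf c}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\AV}{\operatorname{AV}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Grk}{\operatorname{Grk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}

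\begin{document}

\title[Associated cycles]{On the associated cycle of an irreducible representation for real symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible Harish-Chandra module of $Sp(2n,\R)$ or $SO(p,q)$. Its associated cycle records the leading term of its character. We determine this cycle, up to a scalar, for every $X$. We prove that all the orbits which occur have the same multiplicity. For an infinitesimal character of good parity, this multiplicity is a power of $2$ times the Goldie rank of the annihilator, and an orbit occurs exactly when an explicit cohomological induction triples the partition of the annihilator variety. The general case reduces to good parity by real parabolic induction of cycles. Combined with an algorithm based on Robinson-Schensted insertion, these results compute the associated variety from the Langlands parameter in polynomial time per orbit.
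\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a real reductive group with complexified Cartan decomposition $\mf g=\mf k\oplus\mf s$, and let $K$ be the complexification of a maximal compact subgroup. Let $X$ be an irreducible $(\mf g,K)$-module. By Joseph \cite{Jo85}, the annihilator variety of $X$ is the closure of one nilpotent orbit $\cO(X)$. Vogan \cite{Vo91} refined this orbit to the \emph{associated cycle}
\[
\AC(X)=\sum_{o\in\Sigma(X)}m_o(X)\,[o].
\]
Here $\Sigma(X)$ is a set of $K$-orbits in $\cO(X)\cap\mf s$, the closure of their union is the associated variety $\AV(X)$, and the $m_o(X)$ are positive integers. Schmid-Vilonen \cite{SV00} identified $\AC(X)$ with the wave front cycle of Barbasch-Vogan \cite{BV80}, whose Fourier transform is the leading term of the character of $X$ at the identity.

Bai-Ma-Wang \cite{BMW23} computed the annihilator variety of every simple highest weight module of a classical Lie algebra by Robinson-Schensted insertion. This also covers the complex classical groups, for which $\cO(X)\cap\mf s$ is a single orbit. For a real group one must also decide which orbits lie in $\Sigma(X)$ and how their multiplicities compare.

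Adams-Vogan \cite{AV21} gave a general algorithm, whose input includes the Kazhdan-Lusztig-Vogan polynomials of a block. Combinatorial answers at integral infinitesimal character are due to Garfinkle \cite{Ga93a} and Trapa \cite{Tr99} in type $A$, and to McGovern \cite{Mc21a,Mc21b} for $Sp(p,q)$ and $SO^*(2n)$. For these last two families and for $U(p,q)$, the set $\Sigma(X)$ then has one element. This fails for $Sp(2n,\R)$ and $SO(p,q)$. For these groups there are results for highest weight modules \cite{BZ15,BHXZ24}, for generic Langlands parameters \cite{JLLMZ26} and for special unipotent representations \cite{BMSZb}.

In this paper we treat all irreducible modules of $G=Sp(2n,\R)$ or $SO(p,q)$. We write $n\ge1$ for the rank of $\mf g$ and $\bp(X)$ for the partition of $\cO(X)$. We say that $X$ has \emph{good parity} if its infinitesimal character lies in $\rho+\Z^n$.

\subsection{The multiplicities}
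Let $\Grk(X)$ be the Goldie rank of $U(\mf g)/\Ann(X)$.

\begin{Thm}[Theorem \ref{good}, Proposition \ref{goldie} and Corollary \ref{all}]\label{A}
For every irreducible Harish-Chandra module $X$ of $G$ there is an integer $m(X)$ such that
\[
\AC(X)=m(X)\sum_{o\in\Sigma(X)}[o].
\]
If $X$ has good parity, then $m(X)=2^j\Grk(X)$ for some integer $j\ge0$.
\end{Thm}

When $\cO(X)$ is principal, the equality of the multiplicities reflects the uniqueness of Whittaker models. For special unipotent representations of good parity it is due to Barbasch-Ma-Sun-Zhu \cite[Proposition 4.10]{BMSZb}. We use their work in the case of a distinguished dual orbit, where only one orbit occurs. Our main observation is that every module of good parity is, up to tensoring with finite-dimensional modules, a constituent of a Jacquet module of such a representation of a larger group. Multiplicity one survives each step of this descent.

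\subsection{The orbits}
A nilpotent $K$-orbit is described by a signed Young diagram, which we record by the signatures of its columns (\S\ref{orbits}). Let $\mathcal R_{r,s}$ be cohomological induction from the Levi subgroup $U(r,s)\times G$ of a larger group of the same type, with the trivial representation on the first factor. By translation, a module of good parity may be assumed to have infinitesimal character $\rho$.

\begin{Thm}[Theorem \ref{triple}]\label{B}
Suppose that $X$ has infinitesimal character $\rho$. Let $o$ be a $K$-orbit in $\cO(X)\cap\mf s$ with columns $(p_1,q_1),\dots,(p_l,q_l)$. Then $o\in\Sigma(X)$ if and only if
\[
\bp(\mathcal R_{q_l,p_l}\cdots\mathcal R_{q_1,p_1}X)=3\,\bp(X).
\]
\end{Thm}

\begin{ex}
Let $G=Sp(2,\R)$ and let $o$ have columns $(1,0),(0,1)$. The test asks whether the module $\mathcal R_{1,0}\mathcal R_{0,1}X$ of $Sp(6,\R)$ has partition $[6]$. The two discrete series of $G$ give the discrete series with sign sequences $(+,-,+)$ and $(+,-,-)$. Only the first is large, so exactly one of the two contains $o$.
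\end{ex}

\subsection{Arbitrary infinitesimal character and the algorithm}
The summands of good parity in the Langlands parameter of $X$ define an irreducible module $X_g$ of a smaller group. Let $\Ind_k$ denote real parabolic induction of cycles, with the zero orbit on a factor $GL_k(\R)$.

\begin{Thm}[Theorem \ref{reduction}]\label{C}
The cycle $\AC(X)$ is a positive multiple of $\Ind_{k_1}\cdots\Ind_{k_r}\AC(X_g)$, where the integers $k_i$ depend only on the remaining summands of the parameter.
\end{Thm}

\begin{Thm}[Theorem \ref{algorithm}]\label{D}
From the Langlands parameter of $X$ one can decide, in time polynomial in $n$, whether a given orbit lies in $\Sigma(X)$. One can list $\Sigma(X)$ in polynomial time per orbit.
\end{Thm}

The algorithm uses Kazhdan-Lusztig-Vogan data only in rank at most $4$. It does not compute the scalar $m(X)$. We do not treat nonlinear covers.

Section \ref{prelim} collects what we need about orbits and cells. Theorem \ref{B} is proved in \S\ref{coh}. The multiplicities for good parity are found in \S\ref{mult}, and the general case follows in \S\ref{general}. The algorithm is given in \S\ref{alg}, and the earlier sections do not depend on it.

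\section{Notation and preliminary results}\label{prelim}

We identify $\mf g$ with $\mf g^*$. The letter $F$ always denotes a finite-dimensional algebraic representation.

\subsection{Nilpotent orbits}\label{orbits}
A reference for this subsection is \cite{CM93}. Let $V=V^+\oplus V^-$ be the standard representation of $\mf g$, graded so that $\mf k$ is even and $\mf s$ is odd. Thus $K$ is $GL(V^+)$ or $S(O(V^+)\times O(V^-))$. The \emph{signature} of a graded space $U$ is $(\dim U^+,\dim U^-)$. For a nilpotent $e\in\mf s$, the $j$-th column of its signed Young diagram is the signature of $\ker e^j/\ker e^{j-1}$. The diagram is equivalent to the collection of numbers
\[
r_j^\pm(e)=\dim(\im e^j\cap V^\pm).
\]
Within a fixed complex orbit it determines the $K$-orbit of $e$.

Call an integer $k$ \emph{paired} if $k$ is odd and $\mf g$ is symplectic, or $k$ is even and $\mf g$ is orthogonal. Paired parts of the partition $\bp$ of a nilpotent orbit have even multiplicity. Let $c_j$ be the length of the $j$-th column of $\bp$. Call $k\ge1$ \emph{critical} for $\bp$ if it is paired and $c_k\not\equiv\dim V\pmod 2$. Then $\bp$ is special if and only if none of its parts is critical \cite[\S6.3]{CM93}. For special $\bp$ put
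\begin{equation}\label{pk}
\bp\langle k\rangle=\begin{cases}\bp\cup[k,k]&\text{if $k$ is not critical},\\ \bp\cup[k+1,k-1]&\text{if $k$ is critical}.\end{cases}
\end{equation}
The critical integers of $\bp\langle k\rangle$ are those of $\bp$ other than $k$. So $\bp\langle k\rangle$ is the smallest special partition dominating $\bp\cup[k,k]$.

Let $d$ be Barbasch-Vogan duality. It takes an orbit meeting a Levi subalgebra to the orbit induced from the dual orbit in the dual Levi subalgebra, and $d^2(\cO)$ is the smallest special orbit whose closure contains $\cO$ \cite[Appendix]{BV85}.

\subsection{Multiplicities and Goldie rank polynomials}
The rest of this section applies to any real form of a connected classical group. Let $X$ be irreducible with regular infinitesimal character, let $X(\lambda)$ be the coherent family through $X$, and let $p_X$ be the Goldie rank polynomial of $\Ann(X)$.

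\begin{Prop}[\cite{Jo80,Jo85,Ki81,SV00}]\label{king}
The polynomial $p_X$ generates a special representation $\sigma(X)$ of the integral Weyl group, whose $j$-induction is the Springer representation of $\cO(X)$. For each $K$-orbit $o\subseteq\cO(X)\cap\mf s$, the function $\lambda\mapsto m_o(X(\lambda))$ is a constant multiple of $p_X$.
\end{Prop}

Every irreducible module equals $X(\lambda)$ for such an $X$ and a dominant $\lambda$. So translation to a regular infinitesimal character changes the associated cycle only by a scalar.

Now let the infinitesimal character be $\rho$. Let $W$ be the Weyl group and $W_J$ the subgroup generated by a set $J$ of simple reflections. If $s$ lies in the $\tau$-invariant $\tau(X)$, then $sp_X=-p_X$. If $\tau(X)\cap J=\emptyset$, then $p_X$ is nonzero at a dominant weight fixed by $W_J$. Hence
\begin{equation}\label{coinv}
\tau(X)\cap J=\emptyset\iff p_X\text{ has nonzero image in the $W_J$-coinvariants}.
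\end{equation}

\subsection{Cells}
Let $\theta_w$ ($w\in W$) be the indecomposable projective functors at $\rho$, indexed so that they multiply like the Kazhdan-Lusztig basis. They are exact, and $\theta_{w^{-1}}$ is adjoint to $\theta_w$ on both sides. If $w_J$ is the longest element of $W_J$, then $\theta_{w_J}X\ne0$ if and only if $\tau(X)\cap J=\emptyset$.

Write $Y\le_IX$ if $Y$ is a constituent of $\theta_uX$ for some $u\in W_I$. The classes of the resulting equivalence relation $\sim_I$ are the \emph{$W_I$-cells}. Each cell $C$ is a basis of a $W_I$-module $\R^C$.

The set $\{u\in W_I\mid\theta_uX\neq0\}$ is the set of $u$ such that $\theta_w$ is a summand of some $\theta_v\theta_u$ with $v\in W_I$, where $w$ lies in a left cell $\Gamma_I(X)$ of $W_I$. For $W_I=W$ this is the left cell of $\Ann(X)$, and the general case follows by restriction of left cells \cite[\S9.11]{Lu03}. Let $\bc_I(X)$ be the two-sided cell containing $\Gamma_I(X)$.

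The next lemma is known in substance (see \cite{BV83}). The Perron-Frobenius method in its proof is that of Kildetoft-Mazorchuk \cite{KM16}.

\begin{Lem}\label{cells}
Let $C$ be the $W_I$-cell of $X$.
\begin{enumerate}
\item The special representation of $\bc_I(X)$ occurs exactly once in $\R^C$.
\item If $Y\le_IX$ and $\bc_I(Y)=\bc_I(X)$, then $Y\in C$.
\item If $J\subseteq I$ and $\tau(Y)\cap J=\emptyset$ for some $Y\le_IX$, then $\tau(Z)\cap J=\emptyset$ for some $Z\in C$.
\end{enumerate}
\end{Lem}

\begin{proof}
The element $\Theta=\sum_{u\in W_I}\theta_u$ acts by a matrix with positive entries on $\R^C$ and on each left cell module. In a left cell module, its Perron-Frobenius vector generates the special representation \cite{KM16}. The rule $\theta_u\mapsto\theta_uX$ defines a $W_I$-map with nonnegative matrix from the left cell module of $\Gamma_I(X)$ to $\R^C$. It is nonzero, because $X$ is a quotient of $\theta_{u^{-1}}\theta_uX$ for $u\in\Gamma_I(X)$. So it takes Perron-Frobenius vector to Perron-Frobenius vector. The corresponding eigenvalue is simple, which gives (1). We also see that this eigenvalue depends only on $\bc_I(X)$.

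In (2), every $Z$ with $Y\le_IZ\le_IX$ has $\bc_I(Z)=\bc_I(X)$. If $Y\notin C$, two adjacent cells in this interval span a subquotient on which $\Theta$ is block triangular. The off-diagonal block is nonzero and nonnegative, and the diagonal blocks have the same Perron-Frobenius eigenvalue. Such a matrix is not diagonalizable. But $\Theta$ is self-adjoint in $\R[W_I]$, a contradiction.

In (3), choose $u\in W_I$ with $\theta_{w_J}\theta_uX\ne0$. By adjunction $X$ is a quotient of $\theta_{u^{-1}}\theta_{w_J}^2\theta_uX$. So $X$ occurs in $\theta_{u^{-1}}\theta_{w_J}^2Z$ for some constituent $Z$ of $\theta_uX$. Then $Z\in C$ and $\theta_{w_J}Z\ne0$.
\end{proof}

For irreducible modules of good parity, write $X\sim Y$ if each is a constituent of the tensor product of the other with some $F$. Every such module is equivalent to its translate at $\rho$, and at $\rho$ the classes are the $W$-cells.

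\begin{Cor}\label{prop}
Let $X$ have good parity, and let $Y$ be a constituent of $X\otimes F$ with $\cO(Y)=\cO(X)$. Then $Y\sim X$, and $\AC(Y)$ is proportional to $\AC(X)$.
\end{Cor}

\begin{proof}
Translate both modules to $\rho$. By Lemma \ref{cells}(2) they lie in one cell $C$. The multiplicity polynomials define $W$-maps $m_o\colon\R^C\to\sigma(X)$, and these maps are proportional by Lemma \ref{cells}(1).
\end{proof}

\section{Cohomological induction and associated varieties}\label{coh}

Let $U$ be a graded space of signature $(r,s)$, and let $\wt G$ be the group attached to $\wt V=U\oplus V\oplus U^*$. The stabilizer $\mf q$ of the isotropic subspace $U$ is a parabolic subalgebra stable under the Cartan involution, with real Levi subgroup $U(r,s)\times G$. Let $\mf u$ be its nilradical. A \emph{lift} of $e\in\mf s$ is an element of $e+(\mf u\cap\wt{\mf s})$.

If $X$ is irreducible with infinitesimal character $\rho$, then so is $\mathcal R_{r,s}X$. Its localization is obtained by spreading that of $X$ over the closed $\wt K$-orbit of $\mf q$ and taking the direct image under a closed embedding. Applying the moment map to characteristic varieties gives the standard formula
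\begin{equation}\label{AVR}
\AV(\mathcal R_{r,s}X)=\wt K\cdot\bigl(\AV(X)+(\mf u\cap\wt{\mf s})\bigr).
\end{equation}
Put $k=r+s$. If $e$ has partition $\bp$, every lift lies in the closure of the induced orbit. The partition of that orbit is the collapse of $\bp+[2^k]$, where $+$ is addition of rows.

\begin{Lem}\label{lift}
Let $e\in\mf s$ be nilpotent with partition $\bp$.
\begin{enumerate}
\item For each $k$ there is a signature $(r,s)$ with $r+s=k$ for which some lift of $e$ lies in the induced orbit.
\item Suppose that $k=c_j$. Then $e$ has a lift with partition $\bp+[2^k]$ if and only if $\ker e\cap\im e^{j-1}$ has signature $(s,r)$. The diagram of such a lift is obtained by adding a box at both ends of each row of length at least $j$.
\end{enumerate}
\end{Lem}

\begin{proof}
The space $V$ is an orthogonal sum of graded $e$-stable subspaces, each consisting of one Jordan block of unpaired length or of two blocks of the same paired length. We allow length $0$ and list the summands by decreasing length. If the blocks of a summand are among the first $k$, add a box at both ends of each, and put the new kernel into $U$. It may happen that the $k$-th and $(k+1)$-st blocks form one summand, of length $m$. In that case replace them by two blocks of length $m+1$ with the same signs. Their kernel is identified with their two-dimensional orthogonal multiplicity space, and we put an isotropic line of this space into $U$. In both cases $U^\perp/U$ is the original summand. The new partition is the collapse of $\bp+[2^k]$. This proves (1) and the existence in (2).

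Conversely, let $\wt e$ be a lift with partition $\bp+[2^k]$, where $k=c_j$. It induces odd maps $a\colon\wt V\to U^\perp/U=V$ and $b\colon V\to U^\perp$, and $\wt e^{\,j+1}=b\,e^{j-1}a$. The partitions show that $\wt e^{\,j+1}$ and $e^{j-1}$ have the same rank. So $b$ is injective on $\im e^{j-1}$. It therefore maps the $k$-dimensional space $\ker e\cap\im e^{j-1}$ isomorphically onto $U$, which gives the condition on the signature. Finally, the $\wt K$-saturation of the set of lifts is irreducible, so it contains only one $\wt K$-orbit with partition $\bp+[2^k]$.
\end{proof}

\begin{Thm}\label{triple}
Let $X$ have infinitesimal character $\rho$ and partition $\bp$. Let $(p_i,q_i)$, $1\le i\le j$, satisfy $p_i+q_i=c_i>0$. Put
\[
X_j=\mathcal R_{q_j,p_j}\cdots\mathcal R_{q_1,p_1}X,\qquad \bp_j=\bp+[2^{c_1}]+\dots+[2^{c_j}].
\]
Then $\bp(X_j)=\bp_j$ if and only if some orbit in $\Sigma(X)$ has $(p_1,q_1),\dots,(p_j,q_j)$ as its first $j$ columns.
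\end{Thm}

\begin{proof}
Let $\Sigma_j$ be the set of orbits in $\Sigma(X)$ with these first $j$ columns. For $o\in\Sigma_j$, let $o_j$ be obtained by adding $\min(m,j)$ boxes at both ends of each row of length $m$. We show by induction that the orbits with partition $\bp_j$ in $\AV(X_j)$ are exactly these $o_j$. This suffices, since $\bp_j$ dominates $\bp(X_j)$.

By \eqref{AVR}, such an orbit contains a lift of some $e\in\AV(X_{j-1})$. By dimension, $e$ has partition $\bp_{j-1}$, so $e\in o_{j-1}$ for some $o\in\Sigma_{j-1}$. The rows of $o$ of length at least $j$ have become the rows of $e$ of length at least $3j-2$. In each of them the kernel of $e$ is $2(j-1)$ boxes away from the original $j$-th column, so these two boxes have the same sign. By Lemma \ref{lift}(2), $e$ has a lift with partition $\bp_j$ exactly when the $j$-th column of $o$ is $(p_j,q_j)$, and the lift then lies in $o_j$.
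\end{proof}

When $j$ is the number of columns we have $\bp_j=3\bp$, which gives Theorem \ref{B}.

\section{The associated cycles for good parity}\label{mult}

Call a cycle \emph{reduced} if all its nonzero coefficients are $1$. In the first two subsections $\wt G$ is the group of the same type as $G$ with real Levi subgroup $L=GL_k(\R)\times G$.

\subsection{Adding two rows}

\begin{Prop}\label{up}
Let $X$ have infinitesimal character $\rho$ and let $k\ge1$. There are an irreducible module $\wt X$ of $\wt G$ with infinitesimal character $\rho$, a real parabolic subalgebra $\mf l\oplus\mf n$, and an irreducible module $Y$ of $GL_k(\R)$ with $\cO(Y)$ principal, such that $Y\boxtimes X$ is a quotient of $\wt X/\mf n\wt X$ and
\[
\bp(\wt X)=\bp(X)\langle k\rangle .
\]
\end{Prop}

\begin{proof}
We use Vogan duality \cite{Vo82} in the form of \cite[Chapter 1]{ABV92}. The complete Langlands parameter of $X$ is an orbit of a symmetric subgroup on the dual flag variety, together with an equivariant local system. It therefore defines an irreducible module $X^\vee$, with trivial infinitesimal character, of a real form of the dual group. This form is again a real symplectic or special orthogonal group. Duality takes a cell module to its dual tensored with the sign character. For our groups all constituents of a cell module lie in one family \cite[\S4]{BMSZa}. Hence $\cO(X^\vee)=d(\cO(X))$.

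By Lemma \ref{lift}(1) and \eqref{AVR}, we can choose $r+s=k$ so that the orbit of $\mathcal R_{r,s}X^\vee$ is induced from $\cO(X^\vee)$. Let $Y$ be the module of $GL_k(\R)$ which is dual to the trivial module of $U(r,s)$, and whose infinitesimal character consists of the $k$ largest coordinates of $\rho$ for $\wt G$. Its $\tau$-invariant is empty, so $\cO(Y)$ is principal.

The exponents of $Y$ exceed those of $X$. So the module induced from $Y\boxtimes X$ has a unique irreducible quotient $\wt X$, and the Langlands parameter of $\wt X$ is the image of that of $Y\boxtimes X$. In geometric terms, its orbit and local system are spread from the flag variety of the dual Levi subgroup. This says that $\wt X^\vee=\mathcal R_{r,s}X^\vee$. By \S\ref{orbits},
\[
\bp(\wt X)=d^2\bigl(\bp(X)\cup[k,k]\bigr)=\bp(X)\langle k\rangle.
\]
Finally, $\wt X$ embeds in the module induced from the opposite parabolic subgroup. Frobenius reciprocity gives the required quotient, after $Y$ is twisted by a character.
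\end{proof}

\subsection{Descent of multiplicity one}
We bound a Jacquet module by restricting an associated graded module to $\mf l$, an idea going back to Casselman-Osborne \cite{CO78}. We say that $r_j$ is \emph{constant for $X$} if $r_j^+$ and $r_j^-$ are constant on $\Sigma(X)$.

\begin{Prop}\label{down}
Keep the notation of Proposition \ref{up}. Suppose that some $Z\sim\wt X$ has reduced associated cycle. If $k$ is critical for $\bp(X)$, suppose also that $r_k$ is constant for $Z$. Then the following hold.
\begin{enumerate}
\item Some $X_0\sim X$ has reduced associated cycle.
\item If $r_j$ is constant for $Z$, then it is constant for $X$, except possibly when $j=k$ is critical.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: the module $X_0$.} Put $H=Z/\mf nZ$, a Harish-Chandra module of $L$. The module $\wt X$ is a subquotient of some $M=Z\otimes F$. Now $M$ is finitely generated over $U(\mf l\oplus\mf n)$, and the ideal generated by $\mf n$ has the Artin-Rees property. So $Y\boxtimes X$ is a constituent of $\mf n^iM/\mf n^{i+1}M$ for some $i$. This is a quotient of $\mf n^{\otimes i}\otimes(M/\mf nM)$. Filtering $F$ by the subspaces $\mf n^aF$, we find that $Y\boxtimes X$ is a constituent of $(Y_0\boxtimes X_0)\otimes F'$, for a constituent $Y_0\boxtimes X_0$ of $H$ and a finite-dimensional representation $F'$ of $L$.

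Take a good filtration of $Z$ such that $\wt{\mf k}$ kills $\gr Z$. The linear subspace of $\wt{\mf s}$ cut out by $\mf n$ is $\wt{\mf s}\cap(\mf l\oplus\mf n)=\wt{\mf s}\cap\mf l$. So the quotient filtration of $H$ is good, and there is a surjection
\begin{equation}\label{surj}
\gr Z|_{\mf l\cap\wt{\mf s}}=\gr Z/\mf n\gr Z\longrightarrow\gr H.
\end{equation}
In particular
\begin{equation}\label{chain}
\AV(Y)\times\AV(X)\subseteq\AV(Y_0)\times\AV(X_0)\subseteq\AV(Z)\cap\mf l.
\end{equation}
Fix $o\in\Sigma(X)$. Let $e=e_Y+e_X$, where $e_Y\in\AV(Y)$ is principal in $\mf{gl}_k$ and $e_X\in o$. Then $e\in\AV(Z)$ has partition $\bp(X)\cup[k,k]$.

\emph{Step 2: the tangent space.} We claim that $\AV(Z)$ is smooth at $e$ and that
\begin{equation}\label{tangent}
T_e\AV(Z)\cap\mf l=[\mf l\cap\wt{\mf k},e].
\end{equation}
Projection onto $\mf l$ shows that $[\wt{\mf k},e]\cap\mf l=[\mf l\cap\wt{\mf k},e]$. If $k$ is not critical, then $\wt Ke$ is open in $\AV(Z)$ and the claim follows.

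Let $k$ be critical. Choose a normal triple $(e,h,f)$ in $\mf l$, and let $S=e+\wt{\mf g}^f$ be the Slodowy slice. Since $k$ is paired, the two blocks of length $k$ form a space $\C^k\otimes\C^2$ with $\C^2$ symplectic. The algebra $\mf{sl}_2=\mf{sp}(\C^2)$ centralizes the triple. It contains the generator $z\in\wt{\mf s}$ of the center of $\mf{gl}_k$. So $\mf{sl}_2\cap\wt{\mf s}$ is spanned by two nilpotent elements $v_+$ and $v_-$.

The degeneration from $\bp(X)\cup[k+1,k-1]$ to $\bp(X)\cup[k,k]$ reduces to that from $[2]$ to $[1,1]$ in $\mf{sp}_2$ after common rows and columns are erased. By Kraft-Procesi \cite{KP82}, the variety $S\cap\overline{\cO(Z)}$ is an irreducible surface. It therefore equals the translate by $e$ of the nilpotent cone of $\mf{sl}_2$. Hence $S\cap\AV(Z)$ is one or both of the lines $e+\C v_\pm$.

On $\C^k\otimes\C^2$ we have $(e+v_\pm)^k=ke^{k-1}v_\pm$. The images of these two operators are lines of opposite signs, so $r_k^+(e+v_+)\neq r_k^+(e+v_-)$. Since $r_k$ is constant for $Z$, only one line occurs, say $e+\C v$. The map $\wt K\times(S\cap\wt{\mf s})\to\wt{\mf s}$ is smooth. So $\AV(Z)$ is smooth at $e$, with tangent space $[\wt{\mf k},e]\oplus\C v$.

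Suppose that $[\xi,e]+cv\in\mf l$. Applying $\operatorname{ad}z$ gives $[[z,\xi],e]+c[z,v]=0$. Here $[z,v]$ is a nonzero element of $\wt{\mf g}^f$, which is a complement to $[\wt{\mf g},e]$. So $c=0$, and \eqref{tangent} is proved.

\emph{Step 3: the multiplicity.} The simple module $Z$ is pure, so it has a good filtration for which $\gr Z$ has no embedded primes \cite[Appendix IV]{Bj93}. As $\AC(Z)$ is reduced, $\gr Z$ is then a torsion-free sheaf of rank one on the reduced variety $\AV(Z)$. In particular it is killed by $\wt{\mf k}$. The orbit $\wt Ke$ has codimension at most one in $\AV(Z)$ and lies in its smooth locus. So $\gr Z$ is locally free at the general points of this orbit. After moving the filtration by an element of $\wt K$, we may assume that it is locally free at $e$.

Near $e$, the left side of \eqref{surj} is now the structure sheaf of the scheme $\AV(Z)\cap\mf l$. This scheme contains the orbit of $e$ under the complexified maximal compact subgroup of $L$, and by \eqref{tangent} they have the same tangent space. So they agree near $e$. Thus $\gr H$ has length at most one along this orbit.

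By \eqref{chain}, $o$ is open in $\AV(X_0)$, so $o\in\Sigma(X_0)$. The bound on the length gives $m_o(X_0)=1$. In particular $\cO(X_0)=\cO(X)$. Corollary \ref{prop} gives $X_0\sim X$ and $\Sigma(X_0)=\Sigma(X)$. As $o$ was arbitrary, (1) follows.

\emph{Step 4: the ranks.} The point $e$ lies in the closure of some $\wt o\in\Sigma(Z)$. Unless $j=k$ is critical, \eqref{pk} shows that the $j$-th powers of $e$ and of the elements of $\wt o$ have the same rank. Both $r_j^+$ and $r_j^-$ are semicontinuous, so $r_j^\pm(e)=r_j^\pm(\wt o)$. Since $r_j^\pm(e)-r_j^\pm(o)$ does not depend on $o$, we obtain (2).
\end{proof}

\subsection{Equality of the multiplicities}

\begin{Prop}[{\cite[\S4]{BMSZb}}]\label{base}
Let $\check\cO$ be a distinguished nilpotent orbit in the dual Lie algebra, with neutral element $\check h$. Let $Z$ be an irreducible module of $G$ with infinitesimal character $\check h/2$ and $\cO(Z)=d(\check\cO)$. Then $\AC(Z)$ is a single orbit with multiplicity one.
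\end{Prop}

Indeed, $Z$ is special unipotent. For $Sp(2n,\R)$ and $O(p,q)$, the associated cycle of such a representation is a single admissible orbit datum \cite[Proposition 4.11]{BMSZb}. This datum is a line bundle, because the reductive part of the stabilizer is a product of orthogonal and general linear groups. The case of $SO(p,q)$ follows by restriction.

\begin{Thm}\label{good}
Let $X$ be irreducible of good parity. Then some $X_0\sim X$ has reduced associated cycle. Consequently all the $m_o(X)$ with $o\in\Sigma(X)$ are equal.
\end{Thm}

\begin{proof}
We may assume that $X$ has infinitesimal character $\rho$. Let $l$ be the largest part of $\bp(X)$. Apply Proposition \ref{up} once for each critical $k<l$. After this no integer up to $l$ is critical. Then apply it twice for each $k=1,\dots,l$. Let $X'$ be the resulting module.

The columns $c_1,\dots,c_l$ of $\bp(X')$ are all congruent to $\dim V$ modulo $2$, and $c_j-c_{j+1}\ge4$ for $j\le l$. The orbit $\check\cO=d(\cO(X'))$ therefore has partition
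\[
[c_1+1,c_2-1,c_3+1,\dots]\ \text{ in type $C$},\qquad [c_1-1,c_2+1,c_3-1,\dots]\ \text{ in types $B$ and $D$},
\]
with a last part $1$ added when the total requires it. The parts are distinct, so $\check\cO$ is distinguished.

The maximal ideal with infinitesimal character $\check h/2$ has orbit $d(\check\cO)=\cO(X')$ \cite{BV85}. Its Goldie rank polynomial lies in $\sigma(X')$ and is nonzero at $\check h/2$. The Goldie rank polynomials of the members of the cell of $X'$ span $\sigma(X')$. So some member has a nonzero translate $Z$ at $\check h/2$. By Proposition \ref{base}, $\AC(Z)$ is reduced and every $r_j$ is constant for $Z$.

Now apply Proposition \ref{down} to the steps in reverse order. The constancy of $r_k$ can be lost only at a step where $k$ is critical, and there is at most one such step for each $k$. So the hypotheses hold at every step, and we reach $X_0$. The last assertion follows from Corollary \ref{prop}.
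\end{proof}

\begin{Prop}\label{goldie}
If $X$ has good parity, then $c(X)=m(X)/\Grk(X)$ is a power of $2$.
\end{Prop}

\begin{proof}
Let $\mathcal W$ be the finite $W$-algebra of $\cO=\cO(X)$. For a primitive ideal $J$ with orbit $\cO$, let $\mathcal Y_J$ be the set of simple finite-dimensional $\mathcal W$-modules attached to $J$. For classical $\mf g$ and integral infinitesimal character, their dimension is the Goldie rank of $U(\mf g)/J$ \cite{Lo15}. Losev's exact functor $X\mapsto X_\dagger$, taken at a point of $o\in\Sigma(X)$, gives a $\mathcal W$-module of dimension $m_o(X)$. It commutes with tensoring by Harish-Chandra bimodules \cite[\S6.1]{Lo15}. So $c(X)$ is the length of $X_\dagger$, and in particular $c(X_0)=1$ for the module $X_0$ of Theorem \ref{good}. By Proposition \ref{king}, $c$ is unchanged by translation. We may thus work in one cell at $\rho$.

Let $X'$ and $X''$ be members of this cell, with annihilators $J'$ and $J''$. Then $X''$ is a constituent of $B\otimes_{U(\mf g)}X'$ for a simple Harish-Chandra bimodule $B$ with left and right annihilators $J''$ and $J'$. By Losev-Ostrik \cite{LO14},
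\[
B_\dagger=\bigoplus_{(y'',y')\in\Omega}\operatorname{Hom}(y',y''),
\]
where $\Omega\subseteq\mathcal Y_{J''}\times\mathcal Y_{J'}$ is an orbit of Lusztig's quotient. This group is an elementary abelian $2$-group, and it is transitive on each factor. So $(B\otimes X')_\dagger$ has length $c(X')|\Omega|/|\mathcal Y_{J'}|$.

If $J'=J''$, then $|\Omega|=|\mathcal Y_{J'}|$ and $c(X'')\le c(X')$. By symmetry, $c$ depends within the cell only on the annihilator. In general, all constituents of $B\otimes X'$ with orbit $\cO$ lie in the cell and have annihilator $J''$. So $c(X'')$ divides $c(X')|\Omega|/|\mathcal Y_{J'}|$. Now choose $X'$ with $c(X')=1$.
\end{proof}

\section{The associated cycles for arbitrary infinitesimal character}\label{general}

In this section we regard cycles as combinations of real orbits, by \cite{SV00}. For $SO(p,q)$ we average cycles and characters over $O(p,q)$. This forgets only the numeral of a very even orbit, and such an orbit has only one real form.

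\subsection{Induction of cycles}
Let $o$ be a real nilpotent orbit of $G$ with partition $\bp$. By Barbasch \cite{Ba00}, parabolic induction from $GL_k(\R)\times G$ takes the Fourier transform of $\{0\}\times o$ to that of a cycle $\Ind_k[o]$ supported on the induced complex orbit. The coefficient of the orbit of $\wt e$ is the number of real isotropic $k$-planes $U\subseteq\ker\wt e$ for which $\wt e$ induces an element of $o$ on $U^\perp/U$.

\begin{Lem}\label{ind}
For real orbits $o$ with a fixed partition $\bp$, the cycles $\Ind_k[o]$ are nonzero and have disjoint supports. All their nonzero coefficients are equal.
\end{Lem}

\begin{proof}
They are nonzero because real points are Zariski dense in the nilradical. The complex planes $U$ for which the induced element has partition $\bp$ are known \cite{Na09}. If $\bp+[2^k]$ needs no collapse, there is exactly one. It is then real and it determines $o$, so the coefficient is $1$. Otherwise there are two. They come from the two isotropic lines in a two-dimensional orthogonal multiplicity space, as in Lemma \ref{lift}. If one is real then both are, and a real reflection centralizing $\wt e$ exchanges them. So they determine the same $o$, and the coefficient is $2$.
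\end{proof}

\subsection{Reduction to good parity}
We may assume that $X$ has regular infinitesimal character. Write its Langlands parameter as $\phi_b\oplus\phi_g\oplus\phi_b^\vee$. Here $\phi_g$ collects the summands whose infinitesimal character has coordinates congruent modulo $\Z$ to those of $\rho$. Put $b=\dim\phi_b$. The character of the component group attached to $X$, together with $\phi_g$, defines an irreducible module $X_g$ of good parity.

The integral Weyl group and the representation $\sigma(X)=\sigma_b\boxtimes\sigma(X_g)$ factor accordingly. Let $W(B_b)$ be the group of signed permutations of the $b$ coordinates of $\phi_b$. We label its irreducible representations $\pi_{(\alpha,\beta)}$ as in \cite[\S3]{BMW23}, so that $\pi_{([b],\emptyset)}$ is trivial. Let $\pi_{(\alpha,\beta)}$ be the $j$-induction of $\sigma_b$ to $W(B_b)$. Put
\[
k_i=\alpha_i^*+\beta_i^*,
\]
where the star denotes the dual partition, and let $k_1,\dots,k_r$ be the nonzero terms.

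\begin{Thm}\label{reduction}
The cycle $\AC(X)$ is a positive multiple of $\Ind_{k_1}\cdots\Ind_{k_r}\AC(X_g)$.
\end{Thm}

\begin{proof}
In the geometric parameter space of \cite{ABV92}, both the flag variety and the symmetric subgroup are products of a factor for $\phi_b$ and a factor for $\phi_g$. So the Kazhdan-Lusztig-Vogan polynomials factor. Hence $X$ is an integer combination of modules induced from $\delta\boxtimes X_g$, where $\delta$ runs over standard modules of $GL_b(\R)$.

Keep $X_g$ fixed and let the other $b$ coordinates $\lambda$ of the infinitesimal character vary in the coherent family. Pull characters back to the Lie algebra near $0$ and multiply by the square root of the Jacobian of $\exp$. The resulting germs extend analytically to all $\lambda\in\C^b$, and they do not see sign characters.

Let $f_t(\lambda)$ be the family of germs induced from $X_g$, from $b-2t$ characters of $GL_1(\R)$, and from $t$ finite-dimensional representations of $GL_2(\R)$. Let $\mathcal F$ be the $W(B_b)$-module generated by all the $f_t$. A relative discrete series of $GL_2(\R)$ is the difference of a principal series and a finite-dimensional representation. So $\mathcal F$ contains the family $f_X$ of $X$. It also contains the family $f'$ induced from $X_g$ and finite-dimensional representations of $\prod_iGL_{k_i}(\R)$.

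We claim that $\mathcal F$ is multiplicity free. The family $f_t$ is invariant under $W(B_{b-2t})$ and under permutations of its $t$ pairs of coordinates. On each pair it changes sign under $(x,y)\mapsto(y,x)$ and is invariant under $(x,y)\mapsto(-y,-x)$. This character of $(\Z/2\times\Z/2)\wr S_t$ induces to the representation $\bigoplus_{|\eta|=t}\pi_{(\eta,\eta)}$ of $W(B_{2t})$, by the Cauchy identity (compare \cite{Mc98}). By the Pieri rule, $\mathcal F$ is a quotient of the sum of the $\pi_{(\gamma,\eta)}$ for which $\gamma/\eta$ is a horizontal strip, each taken once. This proves the claim.

On the regular set, each germ is a sum of exponentials divided by the product of the positive roots. Let $a=\deg p_X$. Take the Taylor term of degree $a$ of the numerator, which is a polynomial in $\lambda$. Project it onto the copy of $\pi_{(\alpha,\beta)}$ generated by $\sigma_b$. This defines a $W(B_b)$-map $P$ on $\mathcal F$. By the claim, its image lies in $\pi_{(\alpha,\beta)}\otimes\C T$ for a single function $T$ on the regular set.

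By Proposition \ref{king}, $P(f_X)$ is a nonzero polynomial times the Fourier transform of $\AC(X)$. In particular $\pi_{(\alpha,\beta)}$ occurs in $\mathcal F$, so $\alpha_i^*-\beta_i^*\in\{0,1\}$ for all $i$. By \cite[\S3.2]{BMW23}, $\pi_{(\alpha,\beta)}$ is then the $j$-induction of the sign character of $\prod_iS_{k_i}$. That is, it is generated by the Weyl dimension polynomial $\Delta$ of $\prod_iGL_{k_i}$.

The leading term of $f'$ is $\Delta(\lambda)$ times the Fourier transform of $\Ind_{k_1}\cdots\Ind_{k_r}\AC(X_g)$. Its numerator has degree $\deg\Delta+\deg p_{X_g}=a$, so it equals $P(f')$. Both Fourier transforms are therefore nonzero multiples of $T$.
\end{proof}

Together with Theorem \ref{good} and Lemma \ref{ind}, this completes the proof of Theorem \ref{A}.

\begin{Cor}\label{all}
For every irreducible $X$, all the $m_o(X)$ with $o\in\Sigma(X)$ are equal.
\end{Cor}

\begin{ex}
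Let $G=Sp(4,\R)$. The orbit $[2,2]$ has three real forms, with multiplicity spaces of signatures $(2,0)$, $(1,1)$ and $(0,2)$. A module induced from a generic character of $GL_2(\R)$ contains all three, with multiplicity $1$. A module induced from a generic character of $GL_1(\R)\times Sp(2,\R)$ contains only the second, with multiplicity $2$.
\end{ex}

\section{Row algorithm}\label{alg}

To apply Theorems \ref{triple} and \ref{reduction}, we must compute $\sigma(X)$ from the Langlands parameter. By \cite{Vo82}, a block at any regular infinitesimal character has the same cross actions, Cayley transforms and $W$-graph as a block at an integral one, for a group whose roots are the integral roots. We may treat one simple factor at a time. So let $X$ have regular integral infinitesimal character, for any real form of a classical group.

Let $s_i=(i,i+1)$, and in types $B$, $C$ and $D$ let $s_0$ be the remaining simple reflection. Let $W_m$ be the Weyl group of the same type on the first $m$ coordinates. For a composition $\mu$, let $S_\mu$ be the Young subgroup. We say that $X$ \emph{avoids} $W_J$ if $\tau(X)\cap J=\emptyset$.

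\subsection{Local moves}
A \emph{local move} in $W_m$ replaces $X$ by a member of its $W_J$-cell. Here $J$ is either $\{s_i,s_{i+1}\}$ with $1\le i\le m-2$ (a \emph{Knuth move}), or $\{s_0,s_1,s_2,s_3\}\cap W_m$. Such a cell lies among the boundedly many parameters reached from $X$ by cross actions and Cayley transforms in $J$. It is found by the recursion of \cite{LV83} in rank at most $4$.

We use two known results.

\begin{Prop}\label{known}\leavevmode
\begin{enumerate}
\item Any two left cells in a two-sided cell of a classical Weyl group are joined by a chain of wall-crossing operators attached to standard parabolic subgroups of types $A_2$, $B_2$ and $D_4$.
\item A $W_I$-cell has at most $|A|$ members with a given left cell $\Gamma_I$. Here $A$ is Lusztig's finite group for the two-sided cell, which is trivial in type $A$.
\end{enumerate}
\end{Prop}

Part (1) is classical in type $A$, and is due to Garfinkle \cite[Theorem 3.2.2]{Ga93b} in types $B$ and $C$ and to McGovern-Pietraho \cite{MP23} in type $D$. The operators come from \cite{Vo79,GV92}. For (2), Vogan duality identifies the matrices of the $\theta_u$ with the transposes of those of Soergel bimodules, acting on the intersection complexes of the dual block. So a cell comes from a graded simple transitive $2$-representation. By \cite{MMMTZ23}, its members with a given left cell index the simple objects of an indecomposable module category over $A$-graded vector spaces.

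\begin{Lem}\label{reach}
Let $W_I$ be $W_m$ or $S_m$. Starting from $X$, local moves in $W_I$ reach a module with any prescribed left cell in $\bc_I(X)$.
\end{Lem}

\begin{proof}
By Proposition \ref{known}(1), it suffices to follow one operator. It takes $w=vu\in\Gamma_I(X)$ to $w'=vu'$, where $v$ is minimal in $vW_J$ and $u,u'$ lie in one right cell of $W_J$. Then $\theta_w$ is a summand of $\theta_{w'}\theta_x$ for some $x\in W_J$. So $\theta_{w'}Y\ne0$ for some $Y\le_JX$. We have $u\in\bc_J(X)$ and $\theta_{u'}Y\neq0$, so $\bc_J(Y)=\bc_J(X)$. Lemma \ref{cells}(2) gives $Y\sim_JX$. Finally $w'\in\Gamma_I(Y)$, because distinct left cells in a two-sided cell are incomparable.
\end{proof}

Thus the members of an $S_m$-cell correspond to the standard tableaux of one shape $\nu$, compatibly with Knuth moves, and the $\tau$-invariant is the descent set. Some member avoids $S_\mu$ if and only if $\nu$ dominates the decreasing rearrangement of $\mu$. If $\mu$ is a rearrangement of $\nu$, this member is unique, and we denote it by $X[\mu]$.

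Robinson-Schensted insertion is a sequence of $O(m^2)$ Knuth moves, and the choice of each move depends only on descents. So in polynomial time we can find the tableau of $X$, and we can move to the member with any other tableau of that shape.

\begin{Lem}\label{search}
Suppose that $X$ avoids $S_a\times S_{m-a}$. Let $W_J\subseteq W_m$ be of the form $S_{a'}\times S_{m-a'}$ or $W_r$. In polynomial time one can decide whether a member of the $W_m$-cell of $X$ avoids $W_J$, and find one if so.
\end{Lem}

\begin{proof}
Let $\sigma$ be the special representation of this cell. It has invariants under $S_a\times S_{m-a}$, so both partitions in its label have at most two rows. Hence $|A|$ is bounded. Also $\sigma$ does not contain the sign character of $S_5$, so every $S_m$-cell inside our cell has a shape $\nu$ with at most four rows. The number of left cells avoiding $S_\nu$ is $\dim\sigma^{S_\nu}$. This is at most a weight multiplicity in a tensor product of two polynomial $\mf{gl}_4$-modules of degree at most $m$. By Proposition \ref{known}(2), our cell contains only polynomially many $S_m$-cells.

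Form tableaux by reading the coordinates from $m$ down to $1$. The Knuth moves with $i\ge5$ connect all tableaux of one shape having the same positions of the four largest entries. They commute with the moves in $W_4$, and they do not change whether $s_0\in\tau$. So one tableau for each choice of these positions suffices to find all the $S_m$-cells which are one local move away from a given one. We can therefore list all reachable $S_m$-cells in polynomial time.

In each of them, whether a member avoids $W_J$ depends on the same four positions and on the tableau ending in one or two horizontal strips of given sizes, filled in order. There are polynomially many choices of strips and positions, and we inspect one member for each. By Lemma \ref{reach}, no $\tau$-invariant of the $W_m$-cell is missing from the reachable members.
\end{proof}

\subsection{Computing the special representation}
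In type $A$, the shape of the $S_n$-cell of $X$ is the label of $\sigma(X)$. In the other types, let $\wt\sigma=\pi_{(\alpha,\beta)}$ be the $W(B_n)$-module generated by $p_X$. It equals $\sigma(X)$ in types $B$ and $C$. In type $D$ it is the $j$-induction of $\sigma(X)$, and $\alpha_i\ge\beta_i$ for all $i$ because $\sigma(X)$ is special.

\begin{Def}[Row algorithm]\leavevmode
\begin{enumerate}
\item Compute the shape $\nu$ of the $S_n$-cell of $X$.
\item For each $i$ with $\nu_{i+1}>0$, choose a rearrangement $\mu$ of $\nu$ beginning with $\nu_i,\nu_{i+1}$, and put $m=\nu_i+\nu_{i+1}$. Look in the $W_m$-cell of $X[\mu]$ for a member avoiding $S_{\nu_i+1}\times S_{\nu_{i+1}-1}$. If there is one, replace $X$ by it and return to (1). In type $D$, also look with the names of $s_0$ and $s_1$ exchanged, and keep the new names if this succeeds.
\item When no replacement is possible, choose for each $i$ a rearrangement $\mu$ beginning with $\nu_i$. Let $a_i$ be the largest $r\le\nu_i$ such that a member of the $W_{\nu_i}$-cell of $X[\mu]$ avoids $W_r$.
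\end{enumerate}
\end{Def}

\begin{Prop}\label{row}
The row algorithm stops in polynomial time. At the end, $\alpha_i=a_i$ and $\beta_i=\nu_i-a_i$.
\end{Prop}

\begin{proof}
If a simple reflection commutes with $W_m$ and lies outside it, its membership in $\tau$ is constant on a $W_m$-cell. So a replacement in step (2) still avoids the other factors of $S_\mu$, and $\nu$ increases strictly in the dominance order. This happens $O(n^2)$ times. Lemma \ref{search} gives the bound on the time.

We show that a replacement exists if $\nu\ne\alpha+\beta$. Let $E=\C^h$, where $h$ is the number of rows of $\nu$. By Schur-Weyl duality, the space of coinvariants
\[
M=(\wt\sigma\otimes E^{\otimes n})_{S_n}
\]
is the irreducible $\mf{gl}_h\times\mf{gl}_h$-module with highest weight $(\alpha,\beta)$. The element $(\xi,\xi)$ acts by $\sum_j1\otimes\xi_j$ and $(\xi,-\xi)$ acts by $\sum_jt_j\otimes\xi_j$, where $t_j$ is the $j$-th sign change. The $\mu$-weight space for the diagonal $\mf{gl}_h$ is $\wt\sigma_{S_\mu}$.

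Consider the modules $Y$ below $X$ for $S_n$ with $\cO(Y)=\cO(X)$. Their polynomials $p_Y$ span an $S_n$-submodule of $\wt\sigma$, which defines a submodule $M'\subseteq M$ for the diagonal $\mf{gl}_h$. By \eqref{coinv} and Lemma \ref{cells}(3), $M'$ has no weight higher than $\nu$. By Lemma \ref{cells}(2), its weight space for a rearrangement $\mu$ of $\nu$ is the line spanned by the class $v_\mu$ of $p_{X[\mu]}$.

Let $e_i$ be the simple root vectors of $\mf{gl}_h$. Then $(e_i,e_i)v_\nu=0$ for all $i$. If $\nu\ne\alpha+\beta$, then $v_\nu$ is not a highest weight vector of $M$, so $(e_i,-e_i)v_\nu\ne0$ for some $i$. Applying a permutation matrix gives $(e_1,-e_1)v_\mu\neq0$, with $\mu$ as in step (2). This vector is the class of an element of $\C[W(B_m)]p_{X[\mu]}$. So the latter module has nonzero coinvariants under $S_{\nu_i+1}\times S_{\nu_{i+1}-1}$. The same holds for $\C[W_m]p_{X[\mu]}$, in type $D$ possibly after conjugating this subgroup by $t_1$, which exchanges $s_0$ and $s_1$. By \eqref{coinv} and Lemma \ref{cells}(3), step (2) succeeds.

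So $\nu=\alpha+\beta$ in step (3). Take the coinvariants of $\wt\sigma$ under all factors of $S_\mu$ but the first. This $W(B_{\nu_i})$-module contains $\pi_{([\alpha_i],[\beta_i])}$, which accounts for the whole line $\wt\sigma_{S_\mu}$. Thus $p_{X[\mu]}$ has a nonzero component in $\pi_{([\alpha_i],[\beta_i])}$. That representation has invariants under $W(B_{\alpha_i})$, so $a_i\ge\alpha_i$ by \eqref{coinv} and Lemma \ref{cells}(3).

Conversely, $\wt\sigma$ has invariants under $W_{a_i}\times\prod_{j<i}S_{\nu_j}$. So $M$ has a weight $(\gamma,\eta)$ with $\gamma_j+\eta_j=\nu_j$ for $j<i$, and with $\gamma_i\ge a_i$ or, in type $D$, possibly $\eta_i\ge a_i$ instead. The first condition forces $\gamma_j=\alpha_j$ and $\eta_j=\beta_j$ for $j<i$. Hence $\gamma_i\le\alpha_i$ and $\eta_i\le\beta_i$, and $a_i\le\alpha_i$ in every type.
\end{proof}

In type $D$ with $\alpha=\beta$, exactly one of the two constituents of $\wt\sigma$ has $S_\nu$-invariants for the final $\nu$. It is $\sigma(X)$, so the algorithm also finds the numeral.

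\begin{Thm}\label{algorithm}
Let $X$ be an irreducible module of $Sp(2n,\R)$ or $SO(p,q)$, given by its Langlands parameter. Membership in $\Sigma(X)$ can be decided in time polynomial in $n$, and $\Sigma(X)$ can be listed in polynomial time per orbit. Here comparisons of coordinates and tests of integrality count as single operations.
\end{Thm}

\begin{proof}
Suppose first that $X$ has good parity, and translate it to $\rho$. The parameter of $\mathcal R_{r,s}X$ is obtained by adjoining that of the trivial representation of $U(r,s)$. So the modules $X_j$ of Theorem \ref{triple} have explicit parameters, and their groups have rank at most $3n+1$. Proposition \ref{row} and the Springer correspondence give $\bp(X)$ and $\bp(X_j)$. We can thus test whether any given initial sequence of columns extends to an orbit in $\Sigma(X)$. Trying the possible signatures one column at a time lists $\Sigma(X)$.

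In general, Proposition \ref{row} gives $\sigma_b$, and the $j$-induction formulas of \cite[\S3]{BMW23} give $\cO(X)$ and the $k_i$. We conclude by Theorem \ref{reduction}. Indeed, the proof of Lemma \ref{ind} recovers from each induced orbit the unique orbit it comes from, and each orbit induces at least one.
\end{proof}

\end{document}
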